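\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Irr}{Irr}
\newcommand*{\C}{\mathbb C}
\newcommand*{\G}{\mathcal G}
\newcommand*{\dG}{\widehat{\mathcal G}}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\R}{\mathcal R}
\newcommand*{\M}{\mathcal M}
\newcommand*{\K}{\mathcal K}
\newcommand*{\Ls}{\mathcal L}
\newcommand*{\Hc}{\mathcal H}
\newcommand*{\HH}{\mathbb H}
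\newcommand*{\XX}{\mathbb X}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\Kt}{\mathrm{K}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\cp}{\rtimes_{\mathrm r}}
\newcommand*{\cot@}{}
\newcommand*{\sq}{\mathbin{\square}}
\newcommand*{\kket}[1]{\lvert#1\rangle\!\rangle}
\newcommand*{\bbra}[1]{\langle\!\langle#1\rvert}

\begin{document}
\title[A slice theorem for proper coactions]{A slice theorem and the Baum--Connes assembly map for proper coactions of discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a slice theorem for proper coactions of an arbitrary countable discrete quantum group. Here properness means that every equivariant Hilbert module is $\R$-proper in the sense of Buss, and so has a canonical generalized fixed point algebra. Every such coaction has a composition series whose subquotients are induced from finite subgroups, provided that subgroups are understood up to Morita equivalence of tensor categories.

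We deduce that the Baum--Connes assembly map is an isomorphism for every proper coefficient algebra, and that it is the universal approximation of the K-theory of crossed products by proper coactions. We also construct a Dirac morphism for every discrete quantum group which reduces to that of Meyer and Nest for groups with torsion. For torsion-free quantum groups, proper coactions turn out to be automatically free.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a discrete group acting properly on a locally compact space. The stabilizer $F$ of a point is finite, and the point has an $F$-invariant neighborhood $U$ whose saturation is the induced space $G\times_FU$. This is the simplest case of the slice theorem of Richard Palais \cite{Palais}, and it reduces many questions about proper actions to finite groups.

In operator algebras, its main consequence is the generalized Green--Julg theorem: the Baum--Connes assembly map is an isomorphism if the coefficient algebra is proper \cite{GHT,CEM}. This theorem underlies the Dirac--dual Dirac method. It also explains the domain of the assembly map, which is the part of the K-theory of crossed products that can be built from proper actions.

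Marc Rieffel \cite{Rieffel} proposed to recognize proper actions on noncommutative $C^*$-algebras by the existence of a generalized fixed point algebra. After work of Ruy Exel \cite{Exel}, Ralf Meyer \cite{Meyer} showed that such an algebra may fail to exist, or to be unique, even for integrable actions. He also showed that it exists and is unique for all equivariant Hilbert modules over a spectrally proper algebra. Alcides Buss \cite{Buss} carried the construction over to locally compact quantum groups, using the square-integrable coactions of \cite{BM}. He called a module \emph{$\R$-proper} if the structure that defines its generalized fixed point algebra exists and is unique. His examples are coactions of compact quantum groups and the comultiplications of semi-regular ones.

Meanwhile, the Baum--Connes conjecture for quantum groups developed largely without proper actions. After an early proposal by Goswami and Kuku \cite{GK}, Meyer \cite{MeyerII} defined an assembly map for torsion-free discrete quantum groups by the homological methods of \cite{MN}, and Voigt \cite{Voigt} proved the conjecture for free orthogonal quantum groups. Torsion is the main difficulty in going further; see \cite{DMN}. Arano and Skalski \cite{AS} obtained an assembly map for all discrete quantum groups by using finite-dimensional coactions of the compact dual as building blocks. This leaves open whether the resulting map is the one dictated by proper actions.

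\begin{question}\label{q:main}
{\bf (1)} Are proper coactions of a quantum group built from coactions of its compact subgroups, in a suitable sense?

{\bf (2)} Is the assembly map an isomorphism for every proper coefficient algebra?
\end{question}

\subsection{The quantum case: our main results}
We answer both questions for every countable discrete quantum group $\G$. We call a $\G$-$C^*$-algebra $B$ \emph{proper} if all Hilbert $B,\G$-modules are $\R$-proper.

Taken literally, the first question has a negative answer. The dual of $SO(3)$ has no non-trivial finite quantum subgroup. But the conjugation action of $SO(3)$ on $M_2(\C)$ is dual to a minimal proper coaction which is not induced from the trivial subgroup. The remedy is to allow finite subcategories of all tensor categories Morita equivalent to the representation category of the compact dual $\dG$. So a \emph{finite subgroup} will be a pair $(T,\Phi)$, where $T$ is a finite-dimensional ergodic $\dG$-algebra and $\Phi$ is a fusion category of equivariant $T$-bimodules. The corresponding induced algebras are described in Definition~\ref{def:induced}. For a group they give the usual algebras induced from finite subgroups.

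\begin{theorem}[Slice theorem]\label{thm:A}
Let $B$ be a separable proper $\G$-$C^*$-algebra. Then $B\cp\dG$ has a countable composition series of invariant ideals in which every subquotient is equivariantly Morita equivalent to an algebra induced from a finite subgroup.
\end{theorem}

There is no nuclearity, type~I or Hausdorff assumption on $B$, and no assumption on the torsion or the unimodularity of $\G$.

\begin{theorem}\label{thm:B}
The assembly map $\Kt^{\mathrm{top}}_*(\G;B)\to\Kt_*(B\cp\dG)$ is an isomorphism for every separable proper $\G$-$C^*$-algebra $B$. For arbitrary separable $B$,
\[
\Kt^{\mathrm{top}}_*(\G;B)\cong\varinjlim_{P\to B}\Kt_*(P\cp\dG),
\]
where the colimit runs over all morphisms in $\KK^\G$ with $P$ in the localizing subcategory generated by the proper algebras.
\end{theorem}

Thus the homological assembly maps of \cite{MeyerII,AS} agree with the one defined by proper coactions. We also show that the induced algebras provide a Dirac morphism for every $\G$ (Theorem~\ref{thm:Dirac}). If $\G$ is torsion-free, then every proper coaction is saturated, and the K-theory of its generalized fixed point algebra is invariant under equivariant maps that induce isomorphisms in ordinary K-theory (Corollary~\ref{cor:free}).

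The classical proof of the slice theorem separates points in the spectrum. It fails here because a quantum group sends an irreducible representation to a reducible one. We first choose $T$ so that a given irreducible representation stays irreducible under all irreducible $T$-bimodules. The stabilizer of its kernel is then a fusion category $\Phi$. A Baire category argument, carried out for all $T$ at once, shows that for a generic representation this stabilizer controls a whole ideal.

The description of ergodic coactions by module categories behind the first step is due to De Commer and Yamashita \cite{DY}, and the role of Morita equivalent categories in equivariant KK-theory is brought out in \cite{AKK}. Our genericity argument is modelled on Dixmier's separated points \cite{Dixmier}. Section~\ref{sec:assembly} is inspired by the going-down principle of \cite{CEO}. Proper actions on discrete quantum spaces are studied by different methods in \cite{Rollier}. We do not answer Question~\ref{q:main} for non-discrete quantum groups.

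\section{Preliminaries and notational conventions}\label{sec:prelim}

Throughout, $\G=\bigoplus_\lambda\Ls(H_\lambda)$ is a countable discrete quantum group with left Haar weight $\varphi$ and GNS map $\Lambda$. We write $\dG$ for the reduced compact quantum group that coacts on crossed products (it is $\dG^{\,\mathrm c}$ in \cite{Buss}), and $\mathcal O\subseteq\dG$ for its Hopf $*$-algebra. All $\G$- and $\dG$-algebras are separable $C^*$-algebras with injective continuous coactions. The coactions are on the right unless we say otherwise, and Morita equivalences are equivariant.

By Baaj--Skandalis duality \cite{BS,BS2}, $B\mapsto B\cp\dG$ gives a bijection between Morita classes of $\G$- and $\dG$-algebras, and an equivalence of triangulated categories $\KK^\G\to\KK^{\dG}$. We shall mostly work with $\dG$-algebras.

Let $(X,\alpha)$ be a $\dG$-algebra. We write $E\colon X\to X^\alpha$ for the faithful conditional expectation onto the fixed point algebra, and $X_\lambda$ for the spectral subspaces. Their algebraic sum is the \emph{core} of $X$. The \emph{spectrum} of $X$ is the set of $\lambda$ with $X_\lambda\neq0$. For a unitary representation $H$ of $\dG$, we equip $\K(H)\otimes X=\K(H\otimes X)$ with the coaction coming from the Hilbert module $H\otimes X$. Then the map $\K(H)\to\M(\K(H)\otimes X)$ is equivariant. We let $\HH$ be the sum of countably infinitely many copies of every irreducible representation.

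If $(Y,\beta)$ is a finite-dimensional left $\dG$-algebra, we put
\[
X\sq Y:=\{t\in X\otimes Y:(\alpha\otimes\id)t=(\id\otimes\beta)t\},\qquad
X\boxtimes Y:=(\K(\HH)\otimes X)\sq Y.
\]
As a Banach space, $X\sq Y$ is naturally a finite sum of multiplicity spaces of $X$. Hence $X\mapsto X\boxtimes Y$ preserves extensions, mapping cones, direct sums and closures of increasing unions.

We shall use the following known results.

\begin{enumerate}
\item[(F1)] An ergodic coaction of $\dG$ on a unital algebra has finite-dimensional spectral subspaces \cite{Boca}.

\item[(F2)] Let $T$ be a finite-dimensional ergodic $\dG$-algebra. The finite-dimensional equivariant $T$-$T$-correspondences form a rigid $C^*$-tensor category with irreducible unit $T$. It is equivalent to the category of $T$-bimodules in finite-dimensional $\mathcal O$-comodules; see \cite{NY}.

\item[(F3)] There are only countably many finite-dimensional $\dG$-algebras $T$ up to isomorphism. For each of them there is a natural isomorphism
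\[
\KK_*^{\dG}(T,X)\cong\Kt_*(X\boxtimes T^{\mathrm{op}}),
\]
where $T^{\mathrm{op}}$ is a left $\dG$-algebra by means of the unitary antipode \cite{AS}. In \cite{AS} this is written with a two-sided crossed product. The cotensor product is the corner of that algebra given by the trivial representation (compare \cite{DeRo}), and this corner becomes full after tensoring $X$ with $\K(\HH)$.

\item[(F4)] The canonical functor from $\dG$-algebras to $\KK^{\dG}$ is the universal homotopy invariant, split exact and stable functor. Stability means that the corner embeddings $\K(H_1)\otimes X\to\K(H_1\oplus H_2)\otimes X$, for $H_1\neq0$, become invertible. Every morphism in $\KK^{\dG}$ is a product of classes of $*$-homomorphisms and inverses of such classes \cite[Section~4]{NV}.

\item[(F5)] Suppose that a homological ideal in $\KK^{\dG}$ is compatible with countable direct sums and has enough projective objects. Then every $X$ lies in an exact triangle $P\to X\to N\to P[1]$, functorial in $X$, with $P$ in the localizing subcategory generated by the projective objects and $N$ right orthogonal to that subcategory \cite[Section~3]{MeyerII}.
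\end{enumerate}

\section{Proper coactions and locally finite spectrum}

In this section we translate properness into a condition on the dual coaction. Let $B$ be a $\G$-$C^*$-algebra. Put $\Hc:=B\otimes L^2(\G)$ and $A:=B\cp\dG\subseteq\Ls(\Hc)$, and identify $B$ with $A^\alpha$.

Let $\E$ be a Hilbert $B,\G$-module and $\xi,\eta\in\E$. The bra-ket operators of \cite{BM,Buss} are given by
\[
\bbra\xi\eta=(\id\otimes\Lambda)\bigl(\gamma_\E(\xi)^*(\eta\otimes1)\bigr),\qquad
\kket\xi\bigl(b\otimes\Lambda(x)\bigr)=(\omega_x*\xi)b,
\]
where $\omega_x=\varphi(\,\cdot\,x)$ and $\omega*\xi=(\id\otimes\omega)\gamma_\E(\xi)$. Since $\G$ is discrete, they make sense for every $\xi$. Namely, $\kket\xi$ is defined on the algebraic sum $\Hc_c$ of the blocks $B\otimes\Lambda(\Ls(H_\lambda))$, and $\bbra\xi$ takes values in their product. The two maps are formally adjoint, and $\xi$ is \emph{square-integrable} if $\bbra\xi\E\subseteq\Hc$.

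The map $\bbra\xi$ is $B$-linear and commutes with $\omega_x*\,$ for finitely supported $x$. This is the usual equivariance of the bra operators, which follows from the coaction identity and $W^*(1\otimes\Lambda(y))=(\id\otimes\Lambda)\Delta(y)$. It does not require square-integrability, because each block of the identity involves only finitely many blocks of $\bbra\xi\eta$.

Let $\delta\in L^2(\G)$ be the unit vector of the trivial block, and put $\hat a:=a(1\otimes\delta)\in\Hc$ for $a\in A$. Then $\langle\hat a,\hat b\rangle=E(a^*b)$, and $a\mapsto\hat a$ maps the spectral subspaces of $A$ onto the blocks of $\Hc$. By \cite[Propositions~3.8 and~5.15]{Buss},
\begin{equation}\label{eq:hat}
\kket{\hat a}=a\qquad\text{for all }a\in A.
\end{equation}

A set $\R$ of square-integrable elements is \emph{relatively continuous} if $\bbra\R\circ\kket\R\subseteq A$. An \emph{essential concrete module} for $\E$ is a closed subspace $\F\subseteq\Ls^\G(\Hc,\E)$ such that $\F A\subseteq\F$, $\F^*\F\subseteq A$ and $\F\Hc$ is total in $\E$. By \cite[Theorem~7.3]{Buss}, these modules are exactly the closures of $\kket\R$ for the dense, s-complete, relatively continuous subspaces $\R$, and $\F$ determines $\R$. So $\E$ is \emph{$\R$-proper} if and only if it has exactly one essential concrete module $\F$. In that case $\Fix(\E):=\K(\F)$ is its generalized fixed point algebra.

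\begin{definition}
A $\G$-$C^*$-algebra $B$ is \emph{proper} if every Hilbert $B,\G$-module is $\R$-proper. A $\dG$-algebra $X$ has \emph{locally finite spectrum} if $X^\alpha$ has an approximate unit $(c_n)$ with $c_{n+1}c_n=c_n$ such that each $\overline{c_nXc_n}$ has finite spectrum.
\end{definition}

\begin{proposition}\label{prop:proper}
$B$ is proper if and only if $A=B\cp\dG$ has locally finite spectrum.
\end{proposition}
\begin{proof}
Suppose that $A$ has locally finite spectrum. We follow \cite[Section~9]{Meyer}. Let $\E_c:=\bigcup_n\E c_n$. For $\xi,\eta\in\E$ we have $\bbra{\xi c_n}(\eta c_n)=c_n(\bbra\xi\eta)c_n$, and only finitely many blocks of this are non-zero. Thus for $\xi,\eta\in\E_c$ there is $a\in A$ with $\bbra\xi\eta=\hat a$. Equivariance and \eqref{eq:hat} give $\bbra\xi\circ\kket\eta=\kket{\hat a}=a$ on $\Hc_c$. Taking $\xi=\eta$ shows that $\kket\xi$ is bounded. Its formal adjoint maps the dense subspace $\E_c$, and hence all of $\E$, into $\Hc$. So $\E_c$ is relatively continuous and generates an essential concrete module $\F_0$.

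Let $\F=\overline{\kket\R}$ be another one. The map $\xi\mapsto\kket{\xi c_n}$ is bounded on $\E$ by the closed graph theorem. It sends the dense subspace $\R$ into $\F c_n\subseteq\F$, so $\F_0\subseteq\F$. Conversely, for $\xi\in\R$ we have $\kket\xi=\lim\kket\xi c_n=\lim\kket{\xi c_n}\in\F_0$. Hence $\E$ is $\R$-proper.

Now suppose that $B$ is proper. Choose an approximate unit of $B$ with $c_{n+1}c_n=c_n$, fix $n$, and put $c:=c_{n+1}$. For a unitary $u\in\Ls^\G(\Hc)$, both $A$ and $uA$ are essential concrete modules for $\Hc$, so $uA=A$. Hence $\Ls^\G(\Hc)$ and $\M(A)$ have the same unitary group. This group is Polish both in the strict topology of $\M(A)$ and in the weaker strong topology on $\Hc$. By the open mapping theorem for Polish groups, the two topologies agree.

We claim that there is $C$ with $\|a\|\le C\|E(a)\|$ for all positive $a\in\overline{cAc}$. Otherwise there are such elements $a_k$ of norm one with $E(a_k)\to0$. Then $\hat a_k\to0$, so $a_k\zeta=\kket{\hat a_k}\zeta\to0$ for $\zeta\in\Hc_c$. Thus $\exp(ia_k)\to1$ strongly, and hence strictly. But $(\exp(ia_k)-1)c_{n+2}=\exp(ia_k)-1$ has norm $|e^i-1|$. This proves the claim. Applying it to $(E(a)+\varepsilon)^{-1/2}a(E(a)+\varepsilon)^{-1/2}$ shows that $CE-\id$ is positive on $\overline{cAc}$. By \cite[Theorem~1]{FK}, it is completely positive after enlarging $C$.

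Assume that $\overline{c_nAc_n}$ has infinite spectrum. Then it contains self-adjoint elements $y_1,y_2,\dotsc$ of norm one, supported on disjoint pairs $\{\lambda_k,\bar\lambda_k\}$ of non-trivial representations. Complete positivity gives the matrix inequality $(y_ky_l)\le C\,(E(y_ky_l))\le C$, so that $\sum_{k\le N}y_k^2\le C$. Hence $h_N:=\sum_{k\le N}y_k$ satisfies $h_N^2\le CE(h_N^2)\le C^2$. Define a new inner product on $\Hc$ by
\[
\langle\xi,\eta\rangle':=\lim_N\,\bigl\langle\xi,(1+h_N/2C)\eta\bigr\rangle.
\]
The limit exists because the sequence is eventually constant for $\xi,\eta\in\Hc_c$. The new norm is equivalent to the old one, and the $h_N$ are equivariant. So we obtain a Hilbert $B,\G$-module $\E$ with the same coaction and the same ket maps as $\Hc$.

For $a\in A$ we have $\|\kket{\hat a}\hat y_k\|\le\|ay_k\|\le\|ac\|\le C^{1/2}\|\hat a\|$. Hence the maps $\xi\mapsto\kket\xi\hat y_k$ are uniformly bounded. If $\xi$ is square-integrable in $\E$, then $\langle\kket\xi\hat y_k,\hat c\rangle'\to0$, because the $\hat y_k$ are bounded and have disjoint supports. Such $\xi$ are dense, so the same holds for $\xi=\hat c$. But $\langle\hat y_k,\hat c\rangle'=E(y_k^2)/2C$ has norm at least $1/2C^2$, a contradiction.
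\end{proof}

For a group $G$, the condition says that $c_nB\gamma_g(c_n)=0$ for all but finitely many $g\in G$. This is Meyer's spectral properness. In general, every $\dG$-algebra $X$ with finite spectrum is dual to a proper $\G$-$C^*$-algebra, because its double crossed product $\K(L^2(\G))\otimes X$ has locally finite spectrum.

\section{Finite subgroups and induced algebras}

Fix a finite-dimensional ergodic $\dG$-algebra $T$. We write $\Irr(T)$ for the set of classes of irreducible objects of the category in (F2), $\bar x$ for the conjugate of $x$, and $\Hom$ for equivariant $T$-bimodule maps. An irreducible representation $\lambda$ of $\dG$ occurs in only finitely many $x\in\Irr(T)$, since these are summands of $T\otimes H_\lambda\otimes T$. In particular, $\Irr(T)$ is countable.

A $\dG$-algebra $Z$ is an \emph{algebra over $T$} if it is equipped with a unital equivariant $*$-homomorphism $T\to\M(Z)$. Its core is then a sum of finite-dimensional equivariant $T$-bimodules, so it splits into isotypic components $Z_x$ for $x\in\Irr(T)$. The projection onto $Z_x$ is a finite sum of compositions of slices of the coaction and multiplications by elements of $T$. In particular, it is bounded. We have
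\begin{equation}\label{eq:grading}
Z_x^*=Z_{\bar x},\qquad Z_xZ_y\subseteq\sum_{z\subseteq x\otimes_Ty}Z_z.
\end{equation}
The \emph{$T$-spectrum} of $Z$ is the set of $x$ with $Z_x\neq0$. It is finite if and only if the spectrum of $Z$ is finite.

\begin{definition}\label{def:induced}
A \emph{finite subgroup} of $\G$ is a pair $(T,\Phi)$, where $T$ is a finite-dimensional ergodic $\dG$-algebra and $\Phi\subseteq\Irr(T)$ is a non-empty finite set closed under conjugates and summands of tensor products. A $\dG$-algebra is \emph{induced from $(T,\Phi)$} if it can be made into an algebra over $T$ with $T$-spectrum contained in $\Phi$. It is \emph{induced} if this holds for some $(T,\Phi)$.
\end{definition}

By (F3), there are only countably many finite subgroups. For any algebra $Z$ over $T$, the subspace $Z_\Phi:=\sum_{x\in\Phi}Z_x$ is an invariant $C^*$-subalgebra by \eqref{eq:grading}, and it is induced from $(T,\Phi)$.

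\begin{example}\label{ex:group}
Let $\G=c_0(G)$ for a group $G$, so that $\dG$-algebras are $G$-graded. Given $(T,\Phi)$, the degrees occurring in the bimodules $x\in\Phi$ form a finite subgroup $F\subseteq G$, and an algebra induced from $(T,\Phi)$ is graded by $F$. Conversely, an algebra graded by $F$ is induced from $(\C,F)$. Up to Morita equivalence, the algebras graded by $F$ are the crossed products $C\rtimes F\sim(\mathrm{Ind}_F^GC)\cp G$. So we recover the compactly induced algebras of \cite{MN}.
\end{example}

Let $L^2(T)$ be the GNS space of the invariant state of $T$. Let $\mathcal N$ be an equivariant Hilbert module with a unital equivariant left action of $T$. The multiplication $m\colon L^2(T)\otimes\mathcal N\to\mathcal N$ is adjointable, surjective, equivariant and $T$-linear. Thus
\begin{equation}\label{eq:V}
V:=m^*(mm^*)^{-1/2}\colon\mathcal N\to L^2(T)\otimes\mathcal N
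\end{equation}
is an equivariant $T$-linear isometry. It satisfies $Va=(1\otimes a)V$ for all $T$-linear $a\in\Ls(\mathcal N)$.

Put $\HH_T:=L^2(T)\otimes\HH$. Covariant representations of $T$ are sums of finite-dimensional irreducible ones, and by \eqref{eq:V} each of these occurs infinitely often in $\HH_T$. The same holds for $x\otimes_T\HH_T$ if $x\neq0$, because $T\subseteq x\otimes_T\bar x$. So we may choose equivariant $T$-linear unitaries $U_x\colon x\otimes_T\HH_T\to\HH_T$.

For a $\dG$-algebra $X$, define an algebra over $T$ and a subalgebra of it by
\[
\XX_T:=\K(\HH_T)\otimes X,\qquad D_T:=\XX_T^\alpha\cap T'.
\]
Thus $D_T$ consists of the compact, equivariant, $T$-linear operators on $\HH_T\otimes X$. It has nondegenerate endomorphisms
\[
\theta_x(d):=U_x(1_x\otimes d)U_x^*.
\]
The endomorphisms $\theta_x\theta_y$ and $\theta_{x\otimes_Ty}$ are unitarily equivalent. Morphisms $x\to y$ give intertwiners in $\M(D_T)$, compatibly with compositions, adjoints and tensor products. In particular, the conjugate equations for $x$ and $\bar x$ yield Frobenius reciprocity for nondegenerate representations $\sigma,\tau$ of $D_T$:
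\begin{equation}\label{eq:Frob}
\Hom_{D_T}(\sigma,\tau\theta_x)\cong\Hom_{D_T}(\sigma\theta_{\bar x},\tau).
\end{equation}

The \emph{return set} of an ideal $I\subseteq D_T$ is
\[
R(I):=\{x\in\Irr(T):\theta_x(I)I\neq0\}.
\]
For a group and $T=\C$, this is the set of $g$ with $gU\cap U\neq\emptyset$, where $U$ is the open set corresponding to $I$.

\begin{lemma}\label{lem:return}
The invariant hereditary subalgebra $\overline{I\XX_TI}$ is an algebra over $T$ with $T$-spectrum $\{\bar x:x\in R(I)\}$. If $X$ has finite spectrum, then every non-zero ideal of $D_T$ contains a non-zero ideal with finite return set.
\end{lemma}
\begin{proof}
The multiplicity space of $\bar x$ in $\XX_T$ is $\Hom(\bar x,\XX_T)\cong\Hom(T,x\otimes_T\XX_T)$. This is the space of compact, equivariant, $T$-linear operators from $\HH_T\otimes X$ to $x\otimes_T\HH_T\otimes X$. Composition with $U_x$ identifies it with $D_T$, and its $D_T$-bimodule structure becomes $a\cdot d\cdot b=\theta_x(a)db$. The isotypic projections are bounded and $D_T$-bilinear, so the first statement follows.

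Let $p_n\uparrow1$ be equivariant $T$-linear projections of finite rank on $\HH_T$, and let $I_n$ be the ideal generated by $p_nD_Tp_n$. The $T$-spectrum of $\overline{I_n\XX_TI_n}$ is that of $p_n\XX_Tp_n$, which is finite if $X$ has finite spectrum. Since $\bigcup I_n$ is dense, every non-zero ideal meets some $I_n$.
\end{proof}

\section{The slice theorem}

Until the proof of Theorem~\ref{thm:slice}, $X$ is a non-zero $\dG$-algebra with finite spectrum. By Lemma~\ref{lem:return}, we need to find $T$ and an ideal of $D_T$ whose return set is a finite subgroup. For representations we write $\sigma\prec\tau$ if $\ker\tau\subseteq\ker\sigma$.

\begin{lemma}\label{lem:generic}
For each $T$ there is a countable family $\mathcal J_T$ of essential ideals of $D_T$ with the following property. Let $\sigma$ be an irreducible representation of $D_T$ that vanishes on no member of $\mathcal J_T$. Then there is an ideal $I$ such that $\sigma(I)\neq0$, $R(I)$ is finite, and $\sigma\prec\sigma\theta_x$ for all $x\in R(I)$.
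\end{lemma}
\begin{proof}
Call a non-zero ideal \emph{steady} if its return set is finite and equal to that of each of its non-zero subideals. Non-zero subideals of steady ideals are steady. By Lemma~\ref{lem:return}, every non-zero ideal contains a steady one: take a subideal whose return set has the least cardinality. So the closed sum $J_0$ of all steady ideals is essential.

For a steady ideal $J$ and $x\in R(J)$, let $J_x$ be the ideal generated by $\theta_x(J)$. If $J'\subseteq J$ is a non-zero ideal, then $0\neq\theta_x(J')J'\subseteq J'\cap J_x$. Therefore $(J\cap J_x)+J^\perp$ is essential, where $J^\perp$ is the annihilator of $J$. Fix a countable set of ideals corresponding to a base of the primitive ideal space. Let $\mathcal J_T$ consist of $J_0$ and the ideals $(J\cap J_x)+J^\perp$, for $J$ steady in this base and $x\in R(J)$.

Given $\sigma$, choose a steady $I$ with $\sigma(I)\neq0$, and let $x\in R(I)$. Suppose that $\ker(\sigma\theta_x)\not\subseteq\ker\sigma$. Since $\ker\sigma$ is prime, the base contains an ideal $J\subseteq I\cap\ker(\sigma\theta_x)$ with $\sigma(J)\neq0$. Then $\sigma$ vanishes on $J_x$ and on $J^\perp$, contrary to our assumption.
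\end{proof}

The algebra $T$ will depend on the representation, so we have to make a choice that is generic for all $T$ at once. For this we use the pure state space of $X^\alpha$, which is a non-empty Polish space.

Let $\mathcal V_T$ be the Hilbert $X^\alpha$-module of invariant vectors in $\HH_T\otimes X$. For a state $\phi$ of $X^\alpha$, let $\mathcal V_{T,\phi}$ be its completion for $\|f\|_\phi:=\phi(\langle f,f\rangle)^{1/2}$. The algebra $D_T$ acts on this Hilbert space.

\begin{lemma}\label{lem:Baire}
Let $J\subseteq D_T$ be an essential ideal. The pure states $\phi$ of $X^\alpha$ for which $J$ acts nondegenerately on $\mathcal V_{T,\phi}$ form a comeager set.
\end{lemma}
\begin{proof}
For $f\in\mathcal V_T$, define $\tilde f\colon L^2(T)\otimes X\to\HH_T\otimes X$ by $t\otimes a\mapsto tfa$. This operator is compact, equivariant and $T$-linear. It satisfies $\|f\|\le\|\tilde f\|\le C\|f\|$, where $C$ depends only on $T$. Let $J_1$ be the unit ball of $J$. Since $\tilde f\tilde f^*\in D_T$ and $J$ is essential, $\sup_{j\in J_1}\|j\tilde f\|=\|\tilde f\|$. As $j\tilde f=\widetilde{jf}$, we get
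\begin{equation}\label{eq:lower}
\sup_{j\in J_1}\|jf\|\ge C^{-1}\|f\|.
\end{equation}

For $\varepsilon>0$, consider the open set
\[
U(f,\varepsilon):=\{\phi\text{ pure}:\|jf\|_\phi>C^{-1}\|f\|_\phi-\varepsilon\text{ for some }j\in J_1\}.
\]
We claim that it is dense. Let $\phi$ be pure; we may assume that $\|f\|_\phi>0$. By excision \cite{AAP}, there are positive contractions $e_n\in X^\alpha$ with $\phi(e_n)=1$ and $\|e_nae_n-\phi(a)e_n^2\|\to0$ for all $a\in X^\alpha$. Since $\|fe_n\|\ge\|f\|_\phi$, \eqref{eq:lower} provides $j_n\in J_1$ and pure states $\psi_n$ with
\[
\|j_nfe_n\|_{\psi_n}\ge C^{-1}\|f\|_\phi-1/n.
\]
In particular, $\psi_n(e_n^2)\le1$ is bounded away from zero for large $n$. So the pure states $\phi_n:=\psi_n(e_n\,\cdot\,e_n)/\psi_n(e_n^2)$ converge to $\phi$. They satisfy $\|j_nf\|_{\phi_n}\ge C^{-1}\|f\|_\phi-1/n$, and hence eventually lie in $U(f,\varepsilon)$. This proves the claim.

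Now let $\phi$ belong to $U(f,1/k)$ for all $k$ and all $f$ in a countable dense subset of $\mathcal V_T$. The projection $z$ onto $\overline{J\mathcal V_{T,\phi}}$ satisfies $\|z\xi\|\ge\|j\xi\|$ for $j\in J_1$. Hence $\|z\xi\|\ge C^{-1}\|\xi\|$ for all $\xi$, and so $z=1$.
\end{proof}

The next result attaches an algebra $T$ to each pure state. For a group, $T$ is the twisted group algebra of the stabilizer of an irreducible representation, as in Mackey's theory.

\begin{lemma}\label{lem:free}
Let $\phi$ be a pure state of $X^\alpha$. There are a finite-dimensional ergodic $\dG$-algebra $T$ and a non-zero subrepresentation $\sigma$ of $D_T$ on $\mathcal V_{T,\phi}$ such that $\sigma\theta_x$ is irreducible for all $x\in\Irr(T)$.
\end{lemma}
\begin{proof}
Let $M$ be the weak closure of $X$ in the GNS representation of the invariant state $\phi\circ E$, with cyclic vector $\Omega$. The coaction and the faithful expectation $E$ extend normally to $M$, and $M^\alpha$ is the weak closure of $X^\alpha$. Since $\phi$ is pure, the support $e\in M^\alpha$ of its normal extension is a minimal projection. Hence the coaction on $T:=eMe$ is ergodic. It has finite spectrum, so $T$ is finite-dimensional by (F1).

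The space $Me$ is an equivariant Hilbert $T$-module. The state given by $\Omega=e\Omega$ is faithful on $T$, so $a\mapsto a\Omega$ identifies $Me$ with the GNS space, up to equivalence of norms. The central support of $e$ is $1$, so $M=\Ls(Me)$. Now consider the equivariant $T$-$T$-correspondence $\mathcal N:=\HH_T\otimes Me$. The algebra $\XX_T$ has weakly dense image in $\Ls(\mathcal N)$. Averaging over $\dG$ identifies the invariant vectors of $\mathcal N$ with $\mathcal V_{T,\phi}$.

With $V$ as in \eqref{eq:V}, the map $a\mapsto V^*(1\otimes E(a))V$ is a normal projection from $\Ls(\mathcal N)$ onto the equivariant $T$-linear operators. It sends $\XX_T$ into $D_T$. Therefore $D_T$ has weakly dense image in
\[
\Ls(\mathcal N)^\alpha\cap T'=\prod_{x\in\Irr(T)}\Ls\bigl(\Hom(x,\mathcal N)\bigr),
\]
and it acts irreducibly on each non-zero space $\Hom(x,\mathcal N)$.

Let $\sigma$ be the representation on $\Hom(T,\mathcal N)$. This space is non-zero because it contains $V\colon T\to L^2(T)\otimes T\subseteq\mathcal N$. Evaluation at $1$ embeds it in $\mathcal V_{T,\phi}$. Finally, $U_x$ identifies $\sigma\theta_x$ with the representation on $\Hom(T,x\otimes_T\mathcal N)\cong\Hom(\bar x,\mathcal N)$.
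\end{proof}

\begin{proposition}\label{prop:slice}
Some non-zero invariant ideal of $X$ is Morita equivalent to an induced algebra.
\end{proposition}
\begin{proof}
There are only countably many algebras $T$, and each $\mathcal J_T$ is countable. By Lemma~\ref{lem:Baire} there is a pure state $\phi$ such that every $J\in\mathcal J_T$ acts nondegenerately on $\mathcal V_{T,\phi}$, for every $T$. Let $T$ and $\sigma$ be given by Lemma~\ref{lem:free}. Then $\sigma$ vanishes on no member of $\mathcal J_T$, so Lemma~\ref{lem:generic} provides an ideal $I$. Put
\[
\Phi:=\{x\in\Irr(T):\sigma\theta_x\prec\sigma\}.
\]
This set contains the unit. It is closed under summands of tensor products, because $\sigma\theta_x\theta_y\prec\sigma\theta_y\prec\sigma$ for $x,y\in\Phi$. We claim that $\Phi=\{\bar x:x\in R(I)\}$.

Let $x\in R(I)$. Since $\sigma\prec\sigma\theta_x$, the representation $\sigma$ factors through the $C^*$-subalgebra $\sigma\theta_x(D_T)$ of $\sigma(D_T)$. Extending a pure state from this subalgebra, we find an irreducible representation $\tau\prec\sigma$ of $D_T$ with $\sigma\subseteq\tau\theta_x$. By \eqref{eq:Frob}, there is a non-zero intertwiner $\sigma\theta_{\bar x}\to\tau$. Both representations are irreducible, so $\sigma\theta_{\bar x}\cong\tau\prec\sigma$. Thus $\bar x\in\Phi$.

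Conversely, let $\bar x\in\Phi$. Then $\sigma\subseteq\sigma\theta_{\bar x}\theta_x\prec\sigma\theta_x$, so $\sigma\theta_x(I)\neq0$. As $\sigma$ is nondegenerate on $I$, we get $\sigma(\theta_x(I)I)\neq0$, that is, $x\in R(I)$.

By the claim and Lemma~\ref{lem:return}, $\Phi$ is finite and is the $T$-spectrum of $Z:=\overline{I\XX_TI}$. It is closed under conjugates by \eqref{eq:grading}. So $Z$ is induced from the finite subgroup $(T,\Phi)$. It is Morita equivalent to the invariant ideal that it generates in $\K(\HH_T)\otimes X$, and hence to a non-zero invariant ideal of $X$.
\end{proof}

Together with Proposition~\ref{prop:proper}, the following result proves Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:slice}
Let $X$ be a $\dG$-algebra with locally finite spectrum. There are a countable ordinal $\kappa$ and increasing invariant ideals $(X^\nu)_{\nu\le\kappa}$ with the following properties: $X^0=0$, $X^\kappa=X$, $X^\nu=\overline{\bigcup_{\mu<\nu}X^\mu}$ for limit ordinals $\nu$, and each $X^{\nu+1}/X^\nu$ is Morita equivalent to an induced algebra.
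\end{theorem}
\begin{proof}
If $X\neq0$, then some $\overline{c_nXc_n}$ is non-zero. It is Morita equivalent to an invariant ideal of $X$. By Proposition~\ref{prop:slice}, $X$ has a non-zero invariant ideal that is Morita equivalent to an induced algebra.

Let $Q$ be a quotient of $X$ by an invariant ideal. Each $\overline{c_nQc_n}$ is a finite sum of spectral subspaces. So the coaction is injective on these subalgebras, and hence on $Q$. Thus $Q$ is again a $\dG$-algebra with locally finite spectrum, and we can continue by transfinite induction. The process stops at a countable ordinal because $X$ is separable.
\end{proof}

\begin{remark}
The composition series cannot be replaced by a cover by ideals, even for the group $\mathbb Z$. Let $X$ consist of the continuous functions $[0,1]\to M_2(\C)$ that are scalar at $0$, with the circle acting by conjugation with $\mathrm{diag}(z,1)$. Suppose that an invariant ideal not vanishing at $0$ were Morita equivalent to an induced algebra. By Example~\ref{ex:group}, the action on it would be implemented by a representation of the circle in its multiplier algebra. This representation would be $\mathrm{diag}(z^{k+1},z^k)$ near $0$ and scalar at $0$, which is impossible.
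\end{remark}

\section{The assembly map for proper coactions}\label{sec:assembly}

Let $\mathfrak B\subseteq\KK^{\dG}$ be the localizing subcategory generated by the finite-dimensional algebras. Call $N$ \emph{weakly contractible} if it is right orthogonal to $\mathfrak B$. By (F3), this means that $\Kt_*(N\boxtimes Y)=0$ for all finite-dimensional left $\dG$-algebras $Y$.

The countably many functors $\KK_*^{\dG}(T,-)$ take countable values and commute with direct sums. So (F5) gives functorial exact triangles
\[
P_X\to X\to N_X\to P_X[1]
\]
with $P_X\in\mathfrak B$ and $N_X$ weakly contractible. The \emph{assembly map} is $\mu_X\colon\Kt_*(P_X)\to\Kt_*(X)$. For $X=B\cp\dG$ we denote its domain by $\Kt^{\mathrm{top}}_*(\G;B)$. We check in Remark~\ref{rem:compare} that this is the map of \cite{AS,MeyerII}.

Let $\mathfrak S$ be the class of all $X$ for which $\mu_X$ is invertible. It is a localizing subcategory, so it is closed under retracts and Morita equivalence. It contains $\mathfrak B$, as well as every weakly contractible $N$ with $\Kt_*(N)=0$.

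The extensions in Theorem~\ref{thm:slice} need not have completely positive sections. The next lemma deals with this.

\begin{lemma}\label{lem:ext}
The class $\mathfrak S$ is closed under arbitrary extensions of $\dG$-algebras and under closures of increasing countable unions.
\end{lemma}
\begin{proof}
Let $0\to I\to X\to Q\to0$ be an extension. Let $C$ be the mapping cone of $X\to Q$, and let $N$ be the mapping cone of the canonical map $I\to C$. By excision in K-theory, $\Kt_*(N)=0$. Since $-\boxtimes Y$ preserves extensions and cones, also $\Kt_*(N\boxtimes Y)=0$. So $N\in\mathfrak S$. If $I,Q\in\mathfrak S$, it follows that $C\in\mathfrak S$, and then $X\in\mathfrak S$.

If $X=\overline{\bigcup X_n}$, the inclusions yield a morphism from the homotopy colimit of the $X_n$ to $X$. By continuity, it induces isomorphisms on $\Kt_*$ and on each $\Kt_*(-\boxtimes Y)$. So its cone belongs to $\mathfrak S$, and we conclude in the same way.
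\end{proof}

Fix a finite subgroup $(T,\Phi)$. The algebra
\[
LX:=(\K(\HH_T)\otimes X)_\Phi
\]
is induced from $(T,\Phi)$. It plays the role of restriction followed by induction. Its inclusion in $\K(\HH_T)\otimes X$ defines a class $\epsilon_X\in\KK^{\dG}(LX,X)$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item[\textup{(i)}] $L$ defines a triangulated endofunctor of $\KK^{\dG}$ that preserves direct sums, and $\epsilon$ is natural.
\item[\textup{(ii)}] If $Z$ is induced from $(T,\Phi)$, then $\epsilon_Z$ has a right inverse $s_Z$.
\item[\textup{(iii)}] $L(\mathfrak B)\subseteq\mathfrak B$.
\item[\textup{(iv)}] If $N$ is weakly contractible, then so is $LN$, and $\Kt_*(LN)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $\dG$-algebras, $L$ preserves homotopies, split extensions, suspensions, mapping cones and direct sums. Let $H_1\neq0$. The projection of $\HH\otimes(H_1\oplus H_2)$ onto $\HH\otimes H_1$ is the range projection of an equivariant isometry, as both representations are isomorphic to $\HH$. This isometry is an invariant multiplier of $L(\K(H_1\oplus H_2)\otimes X)$. Hence $L(\K(H_1)\otimes X)$ is a full corner of that algebra. Now apply (F4).

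(ii) Let $V\colon Z\to L^2(T)\otimes Z\subseteq\HH_T\otimes Z$ be the isometry \eqref{eq:V}. The map $s_Z(z):=VzV^*$ is an equivariant $T$-bilinear $*$-homomorphism. It preserves isotypic components, so it takes values in $LZ$. The product $\epsilon_Zs_Z$ is the class of the correspondence $VZ\cong Z$, which is the identity.

(iii) By (i), it suffices to consider $Z:=LX$ with $X$ finite-dimensional. Then $Z$ is the closure of an increasing union of finite-dimensional corners by invariant projections. For a minimal projection $p\in Z^\alpha$, the corner $pZp$ is finite-dimensional and ergodic. So $p$ generates a minimal invariant ideal, which is Morita equivalent to $pZp$. These ideals span $Z$, so $Z$ is a countable direct sum of objects of $\mathfrak B$.

(iv) The algebra $\K(L^2(T))\otimes\dG$ is an algebra over $T$. Its subalgebra
\[
S:=(\K(L^2(T))\otimes\dG)_\Phi
\]
is finite-dimensional, because $\dG$ has finite-dimensional spectral subspaces. The comultiplication also defines a left coaction on the second tensor factor. This commutes with the right coaction and fixes $T$, so it restricts to $S$.

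For any $\dG$-algebra $X'$, the coaction identifies the core of $X'$ with its cotensor product with $\mathcal O$. After tensoring with $\K(L^2(T))$, this identification is equivariant and $T$-bilinear. Taking $\Phi$-components gives $(\K(L^2(T))\otimes X')_\Phi\cong X'\sq S$. For $X'=\K(\HH)\otimes N$ we obtain
\[
LN\cong N\boxtimes S,
\]
with the right coaction coming from $S$. Hence $\Kt_*(LN)=0$.

Let $Y$ be a finite-dimensional left $\dG$-algebra, and exhaust $\HH$ by finite-dimensional subrepresentations $H_n$. Then $LN\boxtimes Y$ is the closure of the increasing union of the algebras
\[
\bigl(\K(H_n)\otimes(N\boxtimes S)\bigr)\sq Y=N\boxtimes Y_n,\qquad Y_n:=(\K(H_n)\otimes S)\sq Y.
\]
Each $Y_n$ is a finite-dimensional left $\dG$-algebra. Thus $\Kt_*(LN\boxtimes Y)=\varinjlim\Kt_*(N\boxtimes Y_n)=0$.
\end{proof}

\begin{theorem}\label{thm:BC}
Every $\dG$-algebra with locally finite spectrum belongs to $\mathfrak S$.
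\end{theorem}
\begin{proof}
Let $Z$ be induced from $(T,\Phi)$. In the exact triangle $LP_Z\to LZ\to LN_Z\to LP_Z[1]$, the objects $LP_Z$ and $LN_Z$ belong to $\mathfrak S$ by Lemma~\ref{lem:L}(iii) and~(iv). So $LZ\in\mathfrak S$, and the same holds for its retract $Z$. The general case follows by transfinite induction from Theorem~\ref{thm:slice} and Lemma~\ref{lem:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion follows from Proposition~\ref{prop:proper} and Theorem~\ref{thm:BC}. Let $\mathfrak P\subseteq\KK^{\dG}$ be the localizing subcategory generated by the crossed products of proper algebras. Then $\mathfrak B\subseteq\mathfrak P\subseteq\mathfrak S$.

A morphism $Q\to X$ with $Q\in\mathfrak P$ gives a map $\Kt_*(Q)\cong\Kt_*(P_Q)\to\Kt_*(P_X)$. These maps define a homomorphism from the colimit to $\Kt_*(P_X)$. The morphism $P_X\to X$ belongs to the diagram and provides a section. This section is surjective, because $\Kt_*(P_Q)\cong\Kt_*(Q)$ and the composite $P_Q\to Q\to X$ factors through $P_X$.
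\end{proof}

Since $\mathfrak S$ is closed under retracts, we obtain the Dirac--dual Dirac method.

\begin{corollary}
If the identity of $B$ in $\KK^\G$ factors through a proper $\G$-$C^*$-algebra, then the assembly map with coefficients in $B$ is an isomorphism.
\end{corollary}

Next we extend the decomposition of \cite{MN} to quantum groups.

\begin{theorem}\label{thm:Dirac}
Every $\dG$-algebra $X$ lies in a functorial exact triangle $\widetilde X\to X\to N\to\widetilde X[1]$, where $\widetilde X$ belongs to the localizing subcategory generated by the induced algebras and $N$ is right orthogonal to it. The map $\Kt_*(\widetilde X)\to\Kt_*(X)$ is naturally isomorphic to $\mu_X$.
\end{theorem}
\begin{proof}
Let $\mathfrak I$ be the homological ideal of morphisms annihilated by $\KK_*^{\dG}(Z,-)$ for all induced $Z$. Index the finite subgroups by $i$, with functors $L_i$ and transformations $\epsilon^i$. If $Z$ is induced from the $i$th subgroup, then every morphism $g\colon Z\to X$ factors as $g=\epsilon^i_X\circ L_i(g)\circ s_Z$. So $\bigoplus_iL_iX\to X$ is an $\mathfrak I$-epimorphism from an $\mathfrak I$-projective object. Moreover, a morphism $f$ with domain $X$ belongs to $\mathfrak I$ if and only if $f\epsilon_X^i=0$ for all $i$. As the $L_i$ preserve direct sums, $\mathfrak I$ is compatible with them. Now (F5) gives the triangle.

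A finite-dimensional $\dG$-algebra is a sum of algebras Morita equivalent to ergodic ones $T$, and $T$ is induced from $(T,\{T\})$. Hence $N$ is weakly contractible, so that $P_{\widetilde X}\cong P_X$. Since $\widetilde X\in\mathfrak S$ by Theorem~\ref{thm:BC}, the last statement follows.
\end{proof}

\begin{remark}\label{rem:compare}
The last argument applies to any morphism $Q\to X$ with $Q\in\mathfrak S$ and weakly contractible cone. In \cite{AS}, $Q$ is built from the algebras $T\otimes C$, with $T$ finite-dimensional and the trivial coaction on $C$. In \cite{MeyerII}, $\G$ is torsion-free and only $T=\C$ is needed. These algebras have finite spectrum, so both constructions give $\mu_X$. For a discrete group, Example~\ref{ex:group} shows that Theorem~\ref{thm:Dirac} gives the Dirac triangle of \cite{MN}. So $\mu_X$ is then the classical Baum--Connes map.
\end{remark}

\section{Torsion-free quantum groups}

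Following \cite{MeyerII}, $\G$ is \emph{torsion-free} if every finite-dimensional ergodic $\dG$-algebra is Morita equivalent to $\C$. The duals of $SU_q(2)$ and of the free orthogonal quantum groups are examples \cite{Voigt}. Our results give this definition its expected dynamical meaning. Recall that a trivial coaction of $\dG$ on $C$ is dual to the translation coaction of $\G$ on $C\otimes\G$.

\begin{corollary}\label{cor:tf}
$\G$ is torsion-free if and only if, for every proper $B$, the algebra $B\cp\dG$ has an invariant composition series whose subquotients are Morita equivalent to algebras with trivial coaction.
\end{corollary}
\begin{proof}
Let $\G$ be torsion-free and let $Z$ be induced from $(T,\Phi)$. Write $T=\K(H)$. The functor $w\mapsto H\otimes w\otimes H^*$ identifies representations of $\dG$ with equivariant $T$-bimodules. We have $Z\cong\K(H)\otimes Z_0$, where $Z_0=\K(H^*\otimes_TZ)$ has spectrum in $\Phi$. The matrix coefficients of the members of $\Phi$ span a finite-dimensional Hopf $*$-subalgebra of $\mathcal O$. It is ergodic and hence a full matrix algebra. It also has a counit, so it is $\C$. Thus the coaction on $Z_0$ is trivial, and Theorem~\ref{thm:A} gives the composition series.

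Conversely, a finite-dimensional ergodic $T$ is dual to a proper algebra and has no non-trivial invariant ideals. By assumption it is Morita equivalent to an algebra with trivial coaction. That algebra is simple and of type~I, hence Morita equivalent to $\C$.
\end{proof}

As in \cite{Buss}, we say that a proper coaction is \emph{saturated}, or free, if the concrete module $\F$ of $B$ is full over $B\cp\dG$.

\begin{corollary}\label{cor:free}
Let $\G$ be torsion-free and let $B$ and $B'$ be proper.
\begin{enumerate}
\item[\textup{(i)}] $B$ is saturated, so that $\Fix(B)$ and $B\cp\dG$ are Morita equivalent $C^*$-algebras.
\item[\textup{(ii)}] If a class in $\KK^\G(B,B')$ induces an isomorphism $\Kt_*(B)\to\Kt_*(B')$, then it induces an isomorphism $\Kt_*(\Fix(B))\to\Kt_*(\Fix(B'))$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $A:=B\cp\dG$ and let $\mathcal I\subseteq A$ be the ideal spanned by $\F^*\F$. Since $E(\bbra\xi\circ\kket\eta)=\xi^*\eta$, the space $E(\mathcal I)$ is dense in $B$. Suppose that an irreducible representation $\pi$ of $A$ vanishes on $\mathcal I$. It restricts to a nondegenerate representation of one of the subquotients in Corollary~\ref{cor:tf}.

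Every nondegenerate representation of such a subquotient is induced through a Morita equivalence from an algebra with trivial coaction, and so is covariant. Thus there is a unitary $U$ with $(\pi\otimes\id)\alpha(a)=U(\pi(a)\otimes1)U^*$, first on the subquotient and then, by nondegeneracy, on all of $A$. Slicing with the Haar state gives $\pi(E(\mathcal I))=0$. Hence $\pi(B)=0$ and $\pi=0$, a contradiction. So $\mathcal I=A$.

(ii) Since $\G$ is torsion-free, $\mathfrak B$ is generated by $\C$. We have $\KK_*^{\dG}(\C,B\cp\dG)\cong\Kt_*(B)$, so the descent of the given class has a weakly contractible cone. It therefore induces an isomorphism on $\Kt_*^{\mathrm{top}}$. Now apply Theorem~\ref{thm:B} and~(i).
\end{proof}

\end{document}
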